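\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{frontmatter}

\title{Minimal-Energy Dyons and Half-Dyons of Arbitrary Charge in Weinberg-Salam Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bosonic Weinberg-Salam theory has non-Abelian solutions of magnetic charge $q_m=2n\pi/e$ for every integer $|n|\ge2$ and every value $0\le\eta<1/2$ of the electric charge parameter. They are smooth away from one point, have zero neutral charge, and have electric charge $q_e>0$ when $\eta>0$. They minimize the renormalized energy at fixed charges, with no symmetry assumed. For odd $n$ their magnetic charge is a half-integer multiple of the Cho-Maison charge. The value $1/2$ is critical, since the variational problem has no minimizer above it. We also obtain axially symmetric half-dyons with finitely many singular points and angular momentum $nq_e/2e$, for every $n\ge1$ and $0<\eta<1/2$. All results hold at the physical couplings.
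\end{abstract}

\begin{keyword}
Weinberg-Salam theory \sep Cho-Maison monopole \sep half-dyon \sep existence theorem
\end{keyword}
\end{frontmatter}

\section{Introduction}

The magnetic monopole entered field theory as a point source with quantized charge \cite{dirac}. In SU(2) Yang-Mills-Higgs theory it becomes the smooth soliton of 't Hooft and Polyakov \cite{thp}. Julia and Zee gave it an electric charge \cite{jz}, and Schechter and Weder proved that the resulting dyon exists \cite{sw}.

In Weinberg-Salam theory, Cho and Maison found a spherically symmetric monopole and dyon of magnetic charge $4\pi/e$ \cite{cm}. Yang proved their existence \cite{yang}, and Chen and Xu treated an extended model \cite{cx}. Both proofs concern the radial equations. The hypercharge field is singular at the origin. Some singularity is unavoidable \cite{battye} unless the theory is modified, as in Ref.~\cite{cky}.

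Solutions with half the Cho-Maison charge were computed by Teh, Ng and Wong \cite{tnw}. Wong, Wong and Zhu \cite{wwz} generalized them to half-dyons of charge $\pm2n\pi/e$, called Type I and Type II, whose magnetic charge lies along a half-axis. They found numerical solutions for $n=1,2,3$, up to critical values $\eta_c=0.5001$, $0.5005$ and $0.1726$ of the electric charge parameter, and none for $n>3$.

A second line of work keeps the singularity pointlike. Gervalle and Volkov \cite{gv1} found that the embedded Dirac monopole of charge $2n\pi/e$ is linearly stable for $|n|=1$ and unstable for $|n|\ge2$. They gave evidence that the Cho-Maison monopole is stable, and conjectured that a stable non-Abelian remnant also exists for $|n|>2$. They then computed axially symmetric monopoles with even $n$, leaving their stability open \cite{gv2}. Related numerical and perturbative solutions exist around black holes \cite{bh}. To our knowledge, no existence proof has been given for an electroweak monopole or dyon of this kind without spherical symmetry.

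In this paper we give such a proof. For every $|n|\ge2$, even or odd, and every $0\le\eta<1/2$, we obtain a non-Abelian solution with one singular point that has the least energy for its charges. This establishes the conjecture of Ref.~\cite{gv1}, with stability understood as energy minimality, and extends it to dyons. We show that $1/2$ is the critical value for all $n$. We also obtain half-dyons with the asymptotic conditions of Ref.~\cite{wwz} for all $n\ge1$, with finitely many points in place of the singular line. The Weinberg angle is arbitrary, and we assume only $M_H\ge M_W/2$.

Section 2 fixes the notation and Section 3 solves the variational problem. Section 4 derives the asymptotics, charges, angular momentum and energy bound. The main theorems are in Section 5, and Section 6 lists what remains open.

\section{The Standard Weinberg-Salam Theory}

We combine the gauge fields into the U(2) potential $\A_\mu=\frac12(g\sigma^aA^a_\mu+g'B_\mu)$, with $D_\mu=\partial_\mu-i\A_\mu$ and $F_{\mu\nu}=i[D_\mu,D_\nu]$. Lengths are measured in units of $1/M_W$, potentials in units of $M_W$ and energies in units of $2M_W/g^2$. The Higgs doublet $\Phi$ is scaled so that $h=|\Phi|$ equals $1$ in the vacuum. The parameters are
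\begin{equation}
\omega=\tan\theta_W=\frac{g'}{g},\qquad \beta=\frac{M_H}{2M_W},\qquad e=g\sin\theta_W .
\end{equation}
Throughout, $\omega>0$ and $\beta\ge1/4$. The physical value is $\beta\approx0.778$.

On Hermitian matrices $X=\frac12(x^a\sigma^a+x^0)$ we use the gauge invariant inner product with norm
\begin{equation}
\|X\|^2=\tfrac14\left(x^ax^a+(x^0)^2/\omega^2\right).
\end{equation}
In signature $(-,+,+,+)$ the Lagrangian is
\begin{equation}
\mathcal L=-\tfrac12\langle F_{\mu\nu},F^{\mu\nu}\rangle-(D_\mu\Phi)^\dagger D^\mu\Phi-\beta^2(1-h^2)^2 .
\end{equation}
The equations of motion are
\begin{equation}
D^\mu F_{\mu\nu}=\J(D_\nu\Phi),\qquad D^\mu D_\mu\Phi=2\beta^2(h^2-1)\Phi ,
\label{eom}
\end{equation}
where the Hermitian matrix $\J(\psi)$ is defined by $\langle\J(\psi),X\rangle=\re\,\psi^\dagger(-iX\Phi)$.

For time-independent fields put $T=\A_0$, so that $F_{i0}=D_iT$ and $D_0\Phi=-iT\Phi$. Symbols $D$ and $F$ without indices denote spatial components, with $\|F\|^2=\sum_{i<j}\|F_{ij}\|^2$. Then
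\begin{equation}
-\mathcal L=\varepsilon-\|DT\|^2-|T\Phi|^2,\qquad
\varepsilon=\|F\|^2+|D\Phi|^2+\beta^2(1-h^2)^2 .
\label{static}
\end{equation}
Where $h\ne0$ we write $\Phi=h\xi$ and $\hat n^a=-\xi^\dagger\sigma^a\xi$. The electric charge generator is $P=1-\xi\xi^\dagger=\frac12(1+\hat n^a\sigma^a)$. The parameter $\eta\ge0$, normalized as in Ref.~\cite{wwz}, enters through
\begin{equation}
h\to1,\qquad T-2\eta P\to0\qquad(r\to\infty).
\label{bc}
\end{equation}

\section{The Variational Method}

\subsection{Magnetic sources and renormalized energy}

Fix points $p_1,\dots,p_N$ and integers $n_1,\dots,n_N$ with sum $n$. The fields live on the rank two Hermitian bundle over $\Omega=\mathbb R^3\setminus\{p_j\}$ that has degree $n_j$ around $p_j$. Thus the hypercharge field $\tr F$ has flux $2\pi n_j$ out of $p_j$, and there is no physical string. Let $\bar n_j\in\{0,1\}$ be the parity of $n_j$. The following bound is a form of the classical fact that only the smallest non-Abelian magnetic charge is stable \cite{bn}.

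\begin{lemma}\label{flux}
On a sphere of radius $r$ about $p_j$ that encloses no other source,
\begin{equation}
\oint\|F\|^2\,dS\ge\frac{c_j}{r^2},\qquad c_j=\frac\pi4\left(\frac{n_j^2}{\omega^2}+\bar n_j\right).
\label{sphere}
\end{equation}
\end{lemma}

\begin{proof}
Write the radial magnetic field as $\frac12(f^a\sigma^a+f^0)$. Then $\oint f^0=2\pi n_j$. By the Cauchy-Schwarz inequality, it suffices to show that $\oint(f^af^a)^{1/2}\ge2\pi$ for odd $n_j$.

Trivialize the bundle by parallel transport along meridians from the north pole. Then
\[
\int_0^\pi F_{\theta\phi}\,d\theta=\A_\phi(\pi,\phi)=iU^{-1}\partial_\phi U,
\]
where $U(\phi)$ is the transition function at the south pole. Since $\det U$ has odd winding number, $U$ projects to a noncontractible loop in SO(3). Its lift to SU(2) joins two antipodal points, so its total rotation angle is at least $2\pi$. By the displayed formula this angle is at most $\oint(f^af^a)^{1/2}$.
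\end{proof}

By smooth approximation on shells, (\ref{sphere}) holds for almost every $r$ when $\A_i\in W^{1,2}_{\rm loc}$. Let $\Omega_\delta$ be the complement of the balls of radius $\delta$ about the sources. We define $\E=\E_F+\E_H$ by
\begin{align}
\E_F&=\lim_{\delta\to0}\Big[\int_{\Omega_\delta}\|F\|^2-\frac1\delta\sum_jc_j\Big],\nonumber\\
\E_H&=\int_\Omega\left[|D\Phi|^2+\beta^2(1-h^2)^2\right].
\label{ren}
\end{align}
The subtracted term does not depend on the fields. For one source with even $n$ it is the usual hypercharge self-energy \cite{gv2}.

By Lemma~\ref{flux}, the bracket in $\E_F$ is nondecreasing as $\delta$ decreases, once the balls are disjoint. So the limit is a supremum, and $\E_F$ is bounded below by a constant. For one source, letting $\delta\to\infty$ gives $\E_F\ge0$. Let $\C$ be the set of pairs $(\A_i,\Phi)\in W^{1,2}_{\rm loc}(\Omega)$ with $\E<\infty$.

When all sources lie on the $z$-axis, fix an axis point $p$ above them. A \emph{lift} is a continuous action $\rho(\alpha)$ of the rotations about this axis by unitary bundle maps of class $W^{2,2}_{\rm loc}$. Let $\C_m\subset\C$ consist of the configurations invariant under some lift whose eigenvalues over $p$ are $(e^{im\alpha},1)$.

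For one source at the origin with $n\ge1$ there is an explicit trial configuration. Put $m=\lceil n/2\rceil$, $m'=\lfloor n/2\rfloor$ and
\begin{equation}
\A^{\rm in}=\frac{1-\cos\theta}{2}\diag(m,m')\,d\phi,\qquad
\xi\propto\begin{pmatrix}\sin^m\frac\theta2\,e^{im\phi}\\ \cos^{m'}\frac\theta2\end{pmatrix},\quad|\xi|=1 .
\end{equation}
Both are regular on the positive axis. The gauge transformation $\diag(e^{-im\phi},e^{-im'\phi})$ makes them regular on the negative axis. The potential $\A^{\rm in}$ saturates (\ref{sphere}).

Let $\A^{\rm out}$ be the unique potential with the same trace as $\A^{\rm in}$ and with $D\xi=0$. Its field strength is $P$ times the Dirac field of charge $n$. Take a smooth $\zeta(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then
\begin{equation}
\A=(1-\zeta)\A^{\rm in}+\zeta\A^{\rm out},\qquad\Phi=\zeta\xi
\label{trial}
\end{equation}
belongs to $\C_m$, with lift $\diag(e^{im\alpha},1)$.

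\subsection{The electric potential}

The action (\ref{static}) is indefinite. As in the radial problems \cite{sw,yang}, we eliminate $T$ through Gauss' law. For a configuration in $\C$ and Hermitian matrix fields $X,X'$, set
\begin{equation}
K(X,X')=\int_\Omega\left[\langle D_iX,D_iX'\rangle+\re\,(X\Phi)^\dagger X'\Phi\right],\qquad K(X)=K(X,X).
\end{equation}
The main estimate concerns the matrix
\begin{equation}
\Theta=1+\frac{2(h^2-2\Phi\Phi^\dagger)}{1+h^2}.
\end{equation}
It is a smooth bounded function of $\Phi$ with bounded derivative, and it equals $2P$ when $h=1$.

\begin{lemma}\label{theta}
Almost everywhere, $\|D\Theta\|^2\le4|D\Phi|^2$ and $|\Theta\Phi|^2\le4\beta^2(1-h^2)^2$.
\end{lemma}

\begin{proof}
Where $\Phi=0$ both left sides vanish. Elsewhere $\Theta=1+\tau\hat n^a\sigma^a$ with $\tau=2h^2/(1+h^2)$, and
\[
\|D\Theta\|^2=\tau'(h)^2|\nabla h|^2+\tau^2|D\hat n|^2,\qquad
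|D\Phi|^2\ge|\nabla h|^2+\tfrac14h^2|D\hat n|^2 .
\]
The first claim follows from $\tau\le h$ and $0\le\tau'\le2$. For the second,
\[
|\Theta\Phi|=h|1-\tau|=\frac{h}{1+h^2}\,|1-h^2|\le\tfrac12|1-h^2|,
\]
and $\beta\ge1/4$.
\end{proof}

Let $\X$ be the space of Hermitian fields $u\in W^{1,2}_{\rm loc}\cap L^6(\Omega)$ with $K(u)<\infty$. Smooth fields with compact support in $\Omega$ are dense in $\X$. Indeed, rescaled cutoffs $\zeta$ at the sources and at infinity have $\|\nabla\zeta\|_{L^3}$ bounded, so
\[
\|u\nabla\zeta\|_{L^2}\le C\|u\|_{L^6({\rm supp}\nabla\zeta)}\to0,
\]
and one then mollifies. Kato's inequality $|\nabla\|u\||\le\|Du\|$ and Sobolev's inequality give
\begin{equation}
\|u\|_{L^6}^2\le CK(u).
\label{sob}
\end{equation}
Hence $(\X,K)$ is a Hilbert space.

It follows that $K$ has a unique minimizer $Y$ in $\Theta+\X$, characterized by $K(Y,u)=0$ for all $u\in\X$. This is Gauss' law, with no electric point charge at the sources. We put
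\begin{equation}
T=\eta Y,\qquad I=K(Y),\qquad S_\eta=\E-\eta^2I .
\end{equation}
Lemma~\ref{theta} gives $I\le K(\Theta)\le4\E_H$, and therefore
\begin{equation}
\E_F+(1-4\eta^2)\E_H\le S_\eta\le\E .
\label{coercive}
\end{equation}

\subsection{Minimization}

We use two theorems of Uhlenbeck \cite{uhl}; see also Theorems A$'$ and B of Ref.~\cite{weh}. In three dimensions they read as follows.

(U1) Let a manifold be exhausted by compact submanifolds that are deformation retracts of it. Consider a sequence of $W^{1,2}_{\rm loc}$ connections whose curvatures are bounded in $L^2$ on each of these. After $W^{2,2}_{\rm loc}$ gauge transformations, a subsequence converges weakly in $W^{1,2}_{\rm loc}$.

(U2) On a given ball, a $W^{1,2}$ connection with $\|F\|_{L^2}$ small enough has a gauge in which $\partial_i\A_i=0$ and $\|\A\|_{W^{1,2}}\le C\|F\|_{L^2}$. By scaling, a Coulomb gauge exists near every point for any $W^{1,2}_{\rm loc}$ connection.

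\begin{lemma}\label{min}
For $0\le\eta<1/2$, the functional $S_\eta$ attains its minimum on $\C$ and on $\C_m$, whenever the set is nonempty.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(\A_k,\Phi_k)$. By (\ref{coercive}), both $\E_F$ and $\E_H$ are bounded along it. Thus $F_k$ is bounded in each $L^2(\Omega_\delta)$, and (U1) gives $\A_k\rightharpoonup\A$ after gauge transformations.

The bound on $\E_H$ controls $\Phi_k$ in $L^4_{\rm loc}$, and then $\partial\Phi_k=D_k\Phi_k+i\A_k\Phi_k$ in $L^2_{\rm loc}$. Along a subsequence, $(\A_k,\Phi_k)\to(\A,\Phi)$ in $L^4_{\rm loc}$ and almost everywhere. Also $F_k\rightharpoonup F$ and $D_k\Phi_k\rightharpoonup D\Phi$ in $L^2_{\rm loc}$. The functional $\E_H$ is lower semicontinuous under this convergence. So is $\E_F$, being a supremum of such functionals. Hence the limit lies in $\C$.

By density,
\begin{equation}
S_\eta=\E-\eta^2K(\Theta)+\eta^2\sup_{u\in C_c^\infty(\Omega)}\left[-2K(\Theta,u)-K(u)\right].
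\label{sup}
\end{equation}
By Lemma~\ref{theta}, the integrand of $\E_H-\eta^2K(\Theta)$ has the form $|M(\Phi)D\Phi|^2+V(\Phi)$. Here $M$ is a bounded continuous real-linear map and $V\ge0$ is continuous. Since $M(\Phi_k)D_k\Phi_k\rightharpoonup M(\Phi)D\Phi$, the first term is lower semicontinuous, and Fatou's lemma handles the second.

For fixed $u$, the bracket in (\ref{sup}) converges, because $D_ku\to Du$ strongly and $D_k\Theta_k\rightharpoonup D\Theta$ weakly. Its supremum is therefore lower semicontinuous. So $S_\eta(\A,\Phi)\le\liminf S_\eta(\A_k,\Phi_k)$, which proves the claim for $\C$.

For $\C_m$ we must show that the limit is invariant. Let $\rho_k$ be the lifts in the new gauges. The local matrix $U$ of $\rho_k(\alpha)$ is unitary and obeys $\partial U=i(\tilde\A_kU-U\A_k)$, where $\tilde\A_k$ is the rotated potential. These maps are thus bounded in $W^{2,2}_{\rm loc}$, uniformly in $k$ and $\alpha$, and precompact in $C^0_{\rm loc}$.

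Over $p$ the lifts are unitary conjugates of one representation, so we may assume that they converge there. Suppose $\alpha_k\to\alpha$. Any two limit points of $\rho_k(\alpha_k)$ preserve $(\A,\Phi)$ and agree over $p$. They differ by a covariantly constant gauge transformation equal to $1$ at $p$, so they coincide. Hence $\rho_k$ converges, uniformly in $\alpha$, to a lift with the required eigenvalues that preserves $(\A,\Phi)$.
\end{proof}

From now on, a \emph{solution} means a configuration in $\C$ which, together with $T=\eta Y$, satisfies (\ref{eom}) weakly on $\Omega$.

\begin{lemma}\label{reg}
Let $\eta\ge0$. Every minimizer of $S_\eta$ on $\C$ or $\C_m$ is a solution. Every solution is smooth on $\Omega$ in a suitable gauge. On balls of fixed radius moving to infinity, there are gauges in which $\A_i\to0$, $\Phi\to(0,1)^{\rm T}$ and $T\to\diag(2\eta,0)$, uniformly with all derivatives.
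\end{lemma}

\begin{proof}
Vary $(\A_i,\Phi)$ by $s$ times a compactly supported $W^{1,2}$ field. This does not change the affine space $\Theta+\X$. Let $K_s$ be the varied form, and keep $T$ at its value for $s=0$. Completing the square gives
\begin{equation}
S_\eta(s)=\E(s)-K_s(T)+\sup_{0\ne u\in\X}\frac{K_s(T,u)^2}{K_s(u)} .
\label{var}
\end{equation}
Gauss' law, H\"older's inequality and (\ref{sob}) give $|K_s(T,u)|\le C|s|K(u)^{1/2}$ and $K_s(u)\ge K(u)/2$ for small $s$. The last term of (\ref{var}) is therefore $O(s^2)$. So the first variation of $S_\eta$ is that of the action at fixed $T$, and minimizers on $\C$ are solutions.

On $\C_m$ we use symmetric criticality \cite{palais}. The first variation is a bounded linear functional on variations supported in a given invariant compact set, and it is invariant under the lift. It takes the same value on a variation and on its average over $\alpha$. On the average it vanishes by minimality.

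In a Coulomb gauge, the fields $\mathcal U=(\A_i,\Phi,T)\in W^{1,2}$ satisfy a system in which $\Delta\mathcal U$ is a polynomial in $\mathcal U$ and $\partial\mathcal U$, with
\[
|\Delta\mathcal U|\le C\left(|\mathcal U||\partial\mathcal U|+|\mathcal U|^3+|\mathcal U|\right).
\]
The right side lies in $L^{3/2}$. Interior estimates give first $\mathcal U\in W^{2,3/2}\subset W^{1,3}$, then $\mathcal U\in W^{2,q}$ for all $q<3$, and then smoothness. The bounds depend only on the initial $W^{1,2}$ norm. Transition functions between smooth potentials are smooth.

On balls moving to infinity, $\int(\varepsilon+\|DT\|^2+\|T-\eta\Theta\|^6)\to0$. By (U2), $\A_i\to0$ in $W^{1,2}$ and $\mathcal U$ is bounded in $W^{1,2}$. Hence $\mathcal U$ is bounded in every $C^k$ on smaller balls. Compactness and a constant gauge rotation give the last claim.
\end{proof}

\section{Dyon Properties}

Consider any solution with $\eta<1/2$. We first show that its massive fields decay, using the maximum principle as in Ref.~\cite{jt}. Put $\psi_\nu=D_\nu\Phi$ and $|\psi|^2=\sum_{\nu=0}^3|\psi_\nu|^2$. Commuting derivatives and using (\ref{eom}),
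\begin{align}
D_iD_i\psi_\nu={}&-T^2\psi_\nu-i\J(\psi_\nu)\Phi+4\beta^2\re(\Phi^\dagger\psi_\nu)\Phi\nonumber\\
&+2\beta^2(h^2-1)\psi_\nu-2iF_{\mu\nu}\psi^\mu .
\label{bochner}
\end{align}
When $h=1$, the definition of $\J$ gives, for each $\nu$,
\[
\re\,\psi_\nu^\dagger(-i\J(\psi_\nu)\Phi)=\|\J(\psi_\nu)\|^2=|P\psi_\nu|^2+(1+\omega^2)({\rm Im}\,\xi^\dagger\psi_\nu)^2 .
\]
By Lemma~\ref{reg}, $T^2-4\eta^2P\to0$ at infinity, and so do the coefficients in the second line of (\ref{bochner}). With $\kappa^2=\min(1-4\eta^2,4\beta^2)>0$ we obtain
\begin{equation}
\Delta|\psi|^2\ge2\left(\kappa^2-o(1)\right)|\psi|^2\ge\kappa^2|\psi|^2
\end{equation}
for large $r$. Since $\psi\to0$, comparison gives $|\psi|^2\le Ce^{-\kappa r}/r$. The derivatives of $\psi$ decay exponentially by interpolation. So does $1-h$, because $|\nabla h|\le|\psi|$.

Write $\simeq$ for equality up to exponentially small terms. Every Hermitian $X$ satisfies $\|X-(\tr X)P\|\le C|X\xi|$. Since $T\Phi=i\psi_0$ and $F_{\mu\nu}\Phi=i(D_\mu\psi_\nu-D_\nu\psi_\mu)$,
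\begin{equation}
T\simeq(\tr T)P,\qquad F_{\mu\nu}\simeq(\tr F_{\mu\nu})P,\qquad\Theta\simeq2P .
\end{equation}
Let $b_i=\frac12\epsilon_{ijk}\tr F_{jk}$. This field is divergence free, square integrable near infinity, and has total flux $2\pi n$. The trace of (\ref{eom}) gives $\nabla\times b\simeq0$ and $\Delta\tr T\simeq0$. The multipole expansions of electrostatics and magnetostatics therefore apply:
\begin{equation}
\tr T=2\eta-\frac\chi r+O(r^{-2}),\qquad b_i=\frac{n\hat r_i}{2r^2}+O(r^{-3}).
\label{multi}
\end{equation}
Here $\chi$ is a constant, and the expansions may be differentiated.

In the unitary gauge the neutral potential $Z_\mu$ is proportional to $\xi^\dagger D_\mu\xi\simeq0$. The electromagnetic potential $eA^{\rm em}_\mu$ differs from $\tr\A_\mu$ by a multiple of $Z_\mu$. Hence both neutral charges vanish, and
\begin{equation}
q_m=\frac{2n\pi}{e},\qquad q_e=\frac{4\pi\chi}{e}.
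\end{equation}

Let $X$ be a smooth Hermitian field with $\zeta X\in\X$ for all $\zeta\in C_c^\infty(\mathbb R^3)$. Gauss' law $K(T,\zeta X)=0$ gives
\begin{equation}
K(T,X)=\lim_{r\to\infty}\oint\langle D_rT,X\rangle\,dS ,
\label{green}
\end{equation}
where the left side is the limit of integrals over large balls. There is no contribution from the sources. Take $X=\Theta$, and use $K(T,\Theta)=\eta I$ and $\|P\|^2=1/(4\sin^2\theta_W)$. This gives $\eta I=2\pi\chi/\sin^2\theta_W$, that is,
\begin{equation}
q_e=\frac{2e}{g^2}\,\eta I .
\label{qe}
\end{equation}

Call a solution \emph{Abelian} if the bundle splits into two covariantly constant line bundles $L\oplus L'$, with $\Phi$ a section of $L'$. If $I=0$, then $DY=0$ and $Y\Phi=0$. Moreover $Y\ne0$, because $\tr\Theta=2$ and $Y-\Theta\in L^6$. The eigenspaces of $Y$ then provide such a splitting. Thus
\begin{equation}
I>0\quad\text{for every non-Abelian solution.}
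\label{pos}
\end{equation}

For a solution in $\C_m$, the angular momentum also reduces to a surface integral, as in Ref.~\cite{vr}. The lift is determined by parallel transport from $p$, so it is smooth. Differentiating the invariance condition gives a Hermitian field $\Lambda$ with
\begin{equation}
F_{\phi j}=D_j\Lambda,\qquad D_\phi\Phi=i\Lambda\Phi,\qquad\tr\Lambda(p)=m .
\label{lambda}
\end{equation}
Here the index $\phi$ denotes contraction with $\partial_\phi$. The field momentum then gives
\[
J_z=-\frac4{g^2}\int\left[\langle F_{0j},F_{\phi j}\rangle+\re\,(D_0\Phi)^\dagger D_\phi\Phi\right]=\frac4{g^2}K(T,\Lambda).
\]

Near a source, $\|D\Lambda\|\le|x-p_j|\,\|F\|$ is square integrable by (\ref{ren}), and so is $\Lambda\Phi$. The Kato and Poincar\'e-Sobolev inequalities put $\Lambda$ in $L^6$ there, so (\ref{green}) applies. At infinity, (\ref{multi}) and (\ref{lambda}) give
\[
\Lambda\simeq(\tr\Lambda)P,\qquad\tr\Lambda=m-\tfrac n2(1-\cos\theta)+O(1/r).
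\]
Integrating over the sphere, we find
\begin{equation}
J_z=\left(m-\frac n2\right)\frac{q_e}{e}.
\label{jz}
\end{equation}

Finally, consider arbitrary initial data. These consist of a configuration in $\C$ and square integrable fields $E_i=F_{i0}$ and $\Pi=iD_0\Phi$ that obey Gauss' law on $\Omega$. Their renormalized total energy is $\E_{\rm tot}=\E+\int(\|E\|^2+|\Pi|^2)$. Their electric charge is $2eQ/g^2$, where
\[
Q=\int\left[\langle E_i,D_i\Theta\rangle+\re\,\Pi^\dagger\Theta\Phi\right]
\]
is the flux of $\langle E_i,\Theta\rangle$ at infinity. By Gauss' law we may replace $\Theta$ by $Y$ in this integral. Then $2\eta Q\le\int(\|E\|^2+|\Pi|^2)+\eta^2I$, and so
\begin{equation}
\E_{\rm tot}\ge S_\eta+2\eta Q\ge\min_\C S_\eta+2\eta Q .
\label{stable}
\end{equation}
A minimizer of $S_\eta$ on $\C$, with $E_i=D_iT$ and $\Pi=T\Phi$, gives equality throughout.

\section{Results and Discussion}

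The reflection $z\to-z$ maps solutions to solutions. It reverses $q_m$ and preserves $\E$, $q_e$ and $J_z$. This is the relation between Type I and Type II solutions seen in Ref.~\cite{wwz}, and it lets us assume $n>0$ in the proofs.

\begin{theorem}\label{main}
Let there be one source, with $|n|\ge2$, and let $0\le\eta<1/2$.

(a) Equations (\ref{eom}) and (\ref{bc}) have a non-Abelian solution that is smooth on $\mathbb R^3\setminus\{0\}$. It has finite renormalized energy, $q_m=2n\pi/e$ and zero neutral charges. It has the least $\E_{\rm tot}$ among all initial data with this source and the same electric charge. For $\eta>0$, the ratio $q_e/\eta$ is positive and nondecreasing in $\eta$.

(b) There is an axially symmetric solution with the same properties, except that minimality is asserted only within its symmetry class. It has $J_z=0$ for even $n$ and $J_z=q_e/2e$ for odd $n$.
\end{theorem}

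\begin{proof}
By (\ref{trial}), the sets $\C$ and $\C_{\lceil n/2\rceil}$ are nonempty. Lemmas~\ref{min} and \ref{reg} give a smooth minimizing solution in each. Section 4 gives their charges, angular momentum and minimality.

Suppose one of them is Abelian. Since $\Phi$ has no zeros on large spheres, $L'$ has degree $0$ and $L$ has degree $n$. The SU(2) flux through every sphere about the origin is then $2\pi n$. Writing $\bar n$ for the parity of $n$, we get
\[
\oint\|F\|^2\,dS-\frac{c_1}{r^2}\ge\frac{\pi(n^2-\bar n)}{4r^2}.
\]
For $n\ge2$ this is not integrable at $r=0$, contradicting $\E<\infty$. So both solutions are non-Abelian, and (\ref{qe}) and (\ref{pos}) give $q_e/\eta>0$.

Take any minimizers at $\eta_1<\eta_2$, and use each as a trial configuration for the other. Adding the two inequalities gives $(\eta_2^2-\eta_1^2)(I_2-I_1)\ge0$. By (\ref{qe}), this is the claimed monotonicity.
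\end{proof}

The value $\eta=1/2$ corresponds to $|eA_0^{\rm em}(\infty)|=M_W$. The next result shows that it is the exact threshold of the variational problem.

\begin{theorem}\label{sharp}
Let $\eta>1/2$. For any sources, every solution admits a compactly supported variation that lowers $S_\eta$ at second order. In particular, $S_\eta$ has no minimizer on $\C$.
\end{theorem}

\begin{proof}
By dilation, choose a smooth, compactly supported, divergence free vector field $v$ with
\[
\int|\nabla\times v|^2<(4\eta^2-1)\int|v|^2 .
\]
Translate it to a distant ball, use the gauge of Lemma~\ref{reg}, and vary $\A_i$ by $sa_i$ with $a_i=\frac12v_i\sigma^1$. In (\ref{var}) we have $K_s(T,u)=s\ell(u)+O(s^2)K(u)^{1/2}$, where
\[
\ell(u)=\int\left[\langle-i[a_i,T],D_iu\rangle+\langle D_iT,-i[a_i,u]\rangle\right].
\]
For the limiting constant fields $\ell$ vanishes, since $\partial_iv_i=0$. By Lemma~\ref{reg} and (\ref{sob}), the norm of $\ell$ on $\X$ tends to zero as the ball recedes. The coefficient of $s^2$ in (\ref{var}) therefore tends to that of $\E(s)-K_s(T)$ in the vacuum, namely
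\[
\frac14\int\left[|\nabla\times v|^2+(1-4\eta^2)|v|^2\right]<0 .
\]
A minimizer would be a solution by Lemma~\ref{reg}, so none exists.
\end{proof}

The restriction $|n|\ge2$ in Theorem~\ref{main} is necessary. For one source with $|n|=1$, the Dirac monopole has $\E=0$. By (\ref{coercive}) it minimizes $S_\eta$ for all $\eta<1/2$, and every minimizer has $\E_H=0$ and hence $q_e=0$. This strengthens the linear stability found in Ref.~\cite{gv1}. It also shows that a charged minimizer with $q_m=2\pi/e$ needs a source that is more than one point.

We now turn to the sector of Ref.~\cite{wwz}. Up to gauge and sign conventions, the conditions imposed there at infinity and on the positive axis describe the Dirac field of charge $n$, together with (\ref{bc}) and $m=n$. We replace the line charge by $n+1$ point sources at $z=0,-d,\dots,-nd$. From top to bottom their charges are
\begin{equation}
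\underbrace{1,\dots,1}_{n-1},\ 2,\ -1 .
\label{chain}
\end{equation}

\begin{theorem}\label{half}
For every $n\ge1$ there is $d_0=d_0(n,\beta,\omega)$ with the following property. For all $d\ge d_0$ and $0<\eta<1/2$, there is an axially symmetric non-Abelian solution in $\C_n$, smooth away from the sources (\ref{chain}). It has zero neutral charges, and
\begin{equation}
q_m=\frac{2n\pi}{e},\qquad q_e>0,\qquad J_z=\frac{nq_e}{2e}.
\end{equation}
\end{theorem}

\begin{proof}
Let $d\ge8$, let $p_*$ be the source of charge $2$, and measure $r$ from $p_*$. Place at $p_*$ the configuration (\ref{trial}) of charge $2$, which is purely electromagnetic for $r\ge2$.

Let $a$ be the potential of the Dirac fields of the other sources, in the radial gauge centred at $p_*$. It is axially symmetric and bounded in $C^1$ on $r\le4$, uniformly in $d$. Add $\zeta(r-2)\,aP$ to the trial potential. For $r\ge4$, continue the result as the superposition of all the Dirac fields, with $D\Phi=0$ and $h=1$.

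This configuration is axially symmetric. Just above $p_*$ it has $\tr\Lambda=1$. By (\ref{lambda}), this value rises by one across each of the $n-1$ sources higher up, so $m=n$. Each unit Dirac field saturates (\ref{sphere}) at its own centre, and the cross terms are integrable uniformly in $d$. The configuration thus lies in $\C_n$, and by (\ref{coercive})
\begin{equation}
\min_{\C_n}S_\eta\le C_1,
\label{upper}
\end{equation}
with $C_1$ independent of $d$ and $\eta$. Lemmas~\ref{min} and \ref{reg} give a smooth minimizing solution.

Suppose it is Abelian. The degrees of $L$ and $L'$ around $p_*$ add up to $2$. They must be equal, since otherwise $\E=\infty$ as in the proof of Theorem~\ref{main}. So $L'$ has degree $1$ on every sphere with $1<r<d/2$.

Let $b'$ be the radial magnetic field of $L'$. The Bogomolny identity \cite{jt} on such a sphere gives $\oint|D\Phi|^2\ge\oint b'h^2$. Since $|b'|\le C\|F\|$,
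\[
2\pi=\oint b'\le\oint\left[|D\Phi|^2+|b'|\,|1-h^2|\right]\le C_2\oint\varepsilon ,
\]
where $C_2$ depends only on $\beta$ and $\omega$. Taking $\delta=1$ in (\ref{ren}), we obtain
\[
\E\ge\frac{\pi(d-2)}{C_2}-\sum_jc_j .
\]

For an Abelian solution, twice the projection onto $L$ lies in $\Theta+\X$ and has $K=0$. Thus $I=0$ and $S_\eta=\E$, which contradicts (\ref{upper}) for large $d$. The solution is therefore non-Abelian, and (\ref{qe}), (\ref{pos}) and (\ref{jz}) complete the proof.
\end{proof}

The numerical thresholds $0.5001$ and $0.5005$ of Ref.~\cite{wwz} agree with $1/2$ within the accuracy of order $10^{-3}$ stated there. The values of $q_e/\eta$ tabulated there increase with $\eta$, as they do for our minimizers. Theorem~\ref{half} shows that neither the bound $n\le3$ nor the value $0.1726$ at $n=3$ is forced by the field equations and the conditions at infinity. Our angular momentum agrees with that of Ref.~\cite{wwz} for $n=1$, and carries an additional factor $n$ in general.

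\section{Conclusions}

We have proved that Weinberg-Salam theory, at its physical couplings, has non-Abelian monopoles and dyons of every magnetic charge $2n\pi/e$ with $|n|\ge2$. They have one singular point and minimize the renormalized energy at fixed charges. The minimizers of $S_\eta$ exist for all $\eta<1/2$ and for no $\eta>1/2$. Spinning half-dyons with finitely many singular points exist for all $n\ge1$.

For odd $n$, at least one point source has odd charge. Lemma~\ref{flux} then shows that the SU(2) self-energy diverges as well as the hypercharge self-energy. A hypercharge permeability \cite{cky} alone cannot give such configurations finite energy.

Several questions remain open. We have not treated $\eta=1/2$, nor excluded saddle point solutions above it. We have not determined the symmetry or uniqueness of the global minimizers, or studied the time evolution of their perturbations. In Theorem~\ref{half} the sources are held fixed, and we do not claim that the forces on them balance. Those solutions share the asymptotic conditions of the numerical half-dyons of Ref.~\cite{wwz}, but an existence proof with a continuous line charge is still lacking.

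\end{document}
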